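\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\gh}{\mathrm{gh}}
\DeclareMathOperator{\height}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Gaussian heuristic for $q$-ary module lattices]{The Gaussian heuristic for random $q$-ary module lattices}
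\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random $q$-ary module lattices of fixed rank $m$ over cyclotomic rings of growing degree $n$. For $m\ge 3$ we prove that the shortest vector has the length predicted by the Gaussian heuristic, up to a factor $1+o(1)$. This holds for every unramified prime $q\ge n^{\delta}$, however $q$ splits. For all $m\ge2$ we prove the predicted lower bound with exponentially small failure probability, and we find the asymptotics of the smoothing parameter.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the length of the shortest non-zero solution of a random system of congruences
\begin{equation}\label{eq:sis}
x\equiv Ay \pmod q,\qquad (x,y)\in R^k\times R^{m-k},
\end{equation}
where $R$ is the ring of integers of a cyclotomic field of large degree $n$. The solutions form a lattice of dimension $mn$ and of index $q^{kn}$ in $R^m$. These lattices underlie the Ring-SIS, Module-SIS and Module-LWE problems, and for $m=2$ they have the shape of NTRU lattices. The \emph{Gaussian heuristic} predicts that, apart from the multiples of $q$, the first solutions appear when the volume of the ball reaches the covolume. This prediction is routinely used to estimate the security of lattice-based cryptosystems.

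For Haar-random lattices the prediction follows from the work of Rogers \cite{Ro}. Haar-random module lattices were studied by Gargava, Serban and Viazovska \cite{GSV}. Together with Viglino \cite{GSVV}, they proved the Gaussian heuristic over cyclotomic fields in every fixed rank $m\ge 11$, and its lower half for $m\ge2$. Their results pass to lattices lifted from codes modulo one prime ideal of sufficiently large norm. A mean value theorem in rank one is due to Gargava and Viazovska \cite{GV}. See also the recent preprint \cite{Crit} on random cyclotomic module lattices.

Here we work directly with \eqref{eq:sis}. In applications $q$ is only polynomial in $n$ and may split into as many as $n$ prime ideals, so that $R/qR$ has $2^n$ ideals, each of which could produce unexpected short vectors. Micciancio \cite{Mi}, Stehl\'e and Steinfeld \cite{SS}, and Lyubashevsky, Peikert and Regev \cite{LPR} obtained estimates by summing over these ideals, and further lower bounds for the shortest vector were proved by Nguyen \cite{Ng}. The estimates of \cite{SS,LPR} lose a factor of order $\sqrt n$ against the prediction. To our knowledge, the Gaussian heuristic has remained open for such moduli in every rank.

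We now fix the notation. Let $K=\bQ(\zeta)$ be the cyclotomic field of conductor $M$, degree $n$ and absolute discriminant $\Delta$, and let $R=\bZ[\zeta]$. We give $K\otimes\bR$ the norm
\[
\|y\|^2:=\Delta^{-1/n}\sum_{\tau:K\to\mathbb{C}}|\tau y|^2,
\]
for which $R$ has covolume one, and we put $\kappa:=\|1\|$. When $M$ is a power of two, this is the Euclidean norm of the coefficient vector, and $\kappa=1$. For integers $1\le k<m$ and a prime $q\nmid M$, let
\[
\cL:=\big\{\Lambda\subset R^m \,:\, \Lambda \text{ is an $R$-submodule and } R^m/\Lambda\simeq (R/qR)^k\big\}.
\]
The symbols $\bP$ and $\bE$ refer to the uniform measure on this finite set. A ball of volume $q^{kn}$ in dimension $mn$ has radius asymptotic to
\[
\gh:=\sqrt{\frac{mn}{2\pi e}}\cdot q^{k/m},
\]
and every $\Lambda\in\cL$ contains the vector $(q,0,\ldots,0)$, of length $\kappa q$.

Throughout the paper we fix $m\ge 2$, $\delta>0$ and $\eps\in(0,1/2)$, and we assume that
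\begin{equation}\label{eq:q}
q\ge n^{\delta}
\end{equation}
and that $n$ is sufficiently large in terms of $m,\delta,\eps$. Implicit constants, and the positive constants $c$, depend only on $m,\delta,\eps$.

Our first main result determines the length $\lambda_1(\Lambda)$ of a shortest non-zero vector.

\begin{theorem}\label{Thm_GH}
Let $\lambda:=\min(\kappa q,\gh)$. Then
\begin{itemize}
\item[(i)] when $m\ge 2$,
\[
\bP\big(\lambda_1(\Lambda)\le(1-\eps)\lambda\big)\ll e^{-cn},
\]
\item[(ii)] when $m\ge3$,
\[
\bP\big(\lambda_1(\Lambda)>(1+\eps)\lambda\big)\ll n^{-2}.
\]
\end{itemize}
\end{theorem}

The lattices \eqref{eq:sis} make up a proportion at least $e^{-m}$ of $\cL$ (see Section \ref{Sec:Org}). Hence all our theorems also hold for \eqref{eq:sis} with a uniformly random matrix $A$.

Our second result concerns the Gaussian mass
\[
\rho_s(X):=\sum_{x\in X}e^{-\pi\|x\|^2/s^2}
\]
of the dual lattice $\Lambda^*$. Recall from \cite{MR} that the \emph{smoothing parameter} $\eta_\xi(\Lambda)$ is the least $s$ for which $\rho_{1/s}(\Lambda^*)\le1+\xi$.

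\begin{theorem}\label{Thm_Smooth}
For all $m\ge2$ and $s\ge(1+\eps)q^{k/m}$,
\[
\bE\big[\rho_{1/s}(\Lambda^*)-1\big]\ll e^{-cn}+e^{-s^2/3}.
\]
In particular, if $A$ is uniform modulo $q$ and $(x,y)\in R^m$ is drawn independently with probability proportional to $e^{-\pi\|(x,y)\|^2/s^2}$, then the pair $(A,\,x-Ay \bmod q)$ is within total variation distance $O(e^{-cn}+e^{-s^2/3})$ of uniform.
\end{theorem}

Poisson summation gives $\rho_{1/s}(\Lambda^*)\ge q^{kn}s^{-mn}$ for every $\Lambda\in\cL$, so the threshold is sharp. Thus, for any fixed $\xi\in(0,1)$, the ratio $\eta_\xi(\Lambda)/q^{k/m}$ tends to $1$ in probability. For comparison, when $M$ is a power of two, the regularity lemma of \cite{LPR} has error $e^{-cn}$ but requires $s>2\sqrt n\,q^{k/m+2/(mn)}$ in our normalisation. Jin, Liu, Wang and Gu \cite{JLWG} obtained a gain of order $\sqrt n$ for statistical closeness by means of a leftover hash lemma; see \cite{BL} for a systematic account of such lemmas. Theorem \ref{Thm_Smooth} controls the smoothing parameter itself, with the optimal constant, in every rank and for every splitting type.

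Part (ii) of Theorem \ref{Thm_GH} will be deduced from a variance estimate for a weighted counting function.

\begin{theorem}\label{Thm_Var}
Let $m\ge3$. There is a function $\Phi:R^m\to[0,\infty)$, supported on non-zero vectors of length at most $(1+2\eps)\,\gh$, such that
\[
\bE\Big[\Big(\sum_{v\in\Lambda}\Phi(v)-1\Big)^2\Big]\ll n^{-2}.
\]
\end{theorem}

\begin{remark}
All three theorems are unconditional. We do not prove the upper bound of Theorem \ref{Thm_GH}(ii) for $m=2$. The results are asymptotic in $n$, and we make no numerical claims about standardised parameter sets.
\end{remark}

Theorem \ref{Thm_Var} is proved in Section \ref{Sec:Var}, Theorem \ref{Thm_Smooth} in Section \ref{Sec:Smooth}, and Theorem \ref{Thm_GH} in Section \ref{Sec:GH}. The next section describes the argument.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Organisation of the paper}\label{Sec:Org}

We first describe $\cL$ locally. Put $\ell:=m-k$. The ideal $qR$ is a product of $g\le n$ distinct primes $\fp$, and their residue fields $\bF_\fp$ have a common size $Q$. Since $Q\equiv1\pmod M$, we have
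\begin{equation}\label{eq:Q}
Q>n\ge g.
\end{equation}
Choosing $\Lambda\in\cL$ uniformly amounts to choosing independent uniform subspaces $V_\fp\subset\bF_\fp^m$ of dimension $\ell$. The lattice has the form \eqref{eq:sis} exactly when every $V_\fp$ projects onto the last $\ell$ coordinates, and then $A$ is unique modulo $q$. This event has probability at least $(1-1/Q)^{\ell g}\ge e^{-m}$.

For an ideal $\fa$ we write $N\fa$ for its norm and $|\fa|:=(N\fa)^{1/n}$. The \emph{content} of $v\in R^m$ is the ideal generated by $q$ and the coordinates of $v$. If $v$ has content $\fd$, then
\begin{equation}\label{eq:prob}
\bP(v\in\Lambda)=\prod_{\fp\mid q,\ \fp\nmid\fd}\frac{Q^\ell-1}{Q^m-1}\le\big(|\fd|/q\big)^{kn}.
\end{equation}
As in \cite{Mi,SS,LPR}, first moments therefore become sums over the divisors $\fd$ of $q$, and one has to count the short vectors in each $\fd$. We call $\fd$ \emph{small} if
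\[
|\fd|\le q^{1-1/(2m)},
\]
and \emph{large} otherwise.

The loss of $\sqrt n$ arises when these vectors are counted using only the minimum distance of $\fd$. In Section \ref{Sec:Mass} we use instead that ideals of $R$ are semistable lattices, so that the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS} applies to them. It determines the Gaussian mass up to a factor $2$, except in a window of widths of polylogarithmic size. The divisors which fall in this window turn out to have negligible total weight, and this is why the final constants are sharp.

The second moment leads to the lattices of rank two
\begin{equation}\label{eq:Ldh}
L_{\fd,h}:=\big\{(y,y')\in R^2 \,:\, y'\equiv hy \pmod{\fd}\big\},\qquad \fd\mid q,\quad h\in(R/\fd)^\times.
\end{equation}
Such a lattice fails to be semistable when $h$ is congruent, modulo a large enough divisor of $\fd$, to an element of $K$ of small height. In Section \ref{Sec:Height} we count these elements uniformly in the field. Heights also govern the second moment in \cite{GSV,GSVV}. The point of our count is that its exponent is less than $3$ and its constant is subexponential in $n$. In Section \ref{Sec:Cor} we deduce the correlation estimate from which Theorem \ref{Thm_Var} follows. Some elementary estimates are collected in Appendix \ref{Sec:App}.

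We use throughout the parameter
\[
t:=30\ln n.
\]
By \eqref{eq:q}, any fixed power of $t$ is eventually smaller than any fixed positive power of $q$. Every term $o(n)$ below is uniform in $K$, in $q$, and in all variables other than $m,\delta,\eps$.

\section{Gaussian mass estimates}\label{Sec:Mass}

The aim of this section is to bound the Gaussian mass of $R$-lattices of ranks one and two.

We begin with some notation. For a lattice $L$ of dimension $N$, let $\sd(L):=(\det L)^{1/N}$, and let $B_r$ be the closed ball of radius $r$ about the origin. Poisson summation gives
\begin{equation}\label{eq:Poisson}
\rho_s(L)=\big(s/\sd(L)\big)^N\rho_{1/s}(L^*)\quad\text{and}\quad \rho_s(L+x)\le\rho_s(L)\ \text{ for all $x$.}
\end{equation}
The lattice $L$ is \emph{semistable} if $\sd(L')\ge\sd(L)$ for all non-zero sublattices $L'$. We use two facts from the theory of Stuhler \cite{St} and Grayson \cite{Gr}. First, the dual of a semistable lattice is semistable. Second, in any lattice $L$ the minimum of $\sd(L')$ is attained, and one minimiser $L_1$ contains all the others. In particular, $L_1$ is primitive and is preserved by every isometry of $L$.

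The main external input is the following result.

\begin{theorem}[Regev--Stephens-Davidowitz \cite{RS}]\label{Thm_RS}
Let $L$ be a lattice of dimension $N$ all of whose non-zero sublattices have determinant at least $1$. Then $\rho_{1/u}(L)\le3/2$ for $u=10(\log N+2)$.
\end{theorem}

\begin{lemma}\label{Lemma_Semi}
Let $L$ be a semistable lattice of dimension $N\le2n$, and let $d:=\sd(L)$. Then
\begin{itemize}
\item[(a)] $\rho_s(L)\le1+2^{-(d/ts)^2}$ for $s\le d/t$,
\item[(b)] $\rho_s(L)\le(s/d)^N\big(1+2^{-(s/td)^2}\big)$ for $s\ge td$,
\item[(c)] $\rho_s(L)\le2\max(t,s/d)^N$ for all $s>0$,
\item[(d)] $|L\cap B_r|\le2\exp(\pi r^2t^2/d^2)$ for all $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{Thm_RS}, the numbers $x_v:=\exp(-\pi\|v\|^2t^2/d^2)$, $v\in L\setminus\{0\}$, have sum at most $1/2$. This gives (d). It also gives (a), because $\sum x_v^u\le(\sum x_v)^u$ for $u=(d/ts)^2\ge1$. Part (b) follows from \eqref{eq:Poisson} and part (a) for $L^*$. Part (c) follows from (b), since $\rho_s(L)$ increases with $s$.
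\end{proof}

An \emph{$R$-lattice of rank $r$} is a lattice of dimension $rn$ with an $R$-module structure in which $\zeta$ acts isometrically. The dual of an $R$-lattice is an $R$-lattice. A fractional ideal $\fa$ has rank one, and $\sd(\fa)=|\fa|$. The next lemma is an instance of the well-known principle, due to Bost, that a lattice with an irreducible group of isometries is semistable.

\begin{lemma}\label{Lemma_One}
An $R$-lattice $L$ of rank one is semistable, and $\lambda_1(L)\ge\sd(L)$.
\end{lemma}

\begin{proof}
The sublattice $L_1$ is preserved by $\zeta$, so it is a non-zero primitive $R$-submodule. Since $L\otimes\bQ$ is a line over $K$, we get $L_1=L$. For non-zero $v\in L$, the vectors $v,\zeta v,\ldots,\zeta^{n-1}v$ are linearly independent and have the same length. Hence $\det L\le\|v\|^n$ by Hadamard's inequality.
\end{proof}

For an $R$-lattice $L$ of rank two we define
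\[
H(L):=\sd(L_1)\quad\text{and}\quad H'(L):=\sd(L)^2/H(L).
\]
Then $H(L)\le H'(L)$, with equality exactly when $L$ is semistable. If $L$ is not semistable, then $L_1$ is a primitive $R$-submodule of rank one.

\begin{lemma}\label{Lemma_Two}
Let $L$ be an $R$-lattice of rank two, and write $H=H(L)$, $H'=H'(L)$. Then
\begin{itemize}
\item[(a)] $\rho_s(L)\le4\max(t,s/H)^n\max(t,s/H')^n$ for all $s>0$,
\item[(b)] $\rho_s(L)\le(1+2^{-t^2})^2\,s^{2n}/\det L$ for $s\ge t^2H'$,
\item[(c)] $\rho_s(L)\le4(s/H)^n$ for $tH\le s\le H'/t$.
\end{itemize}
\end{lemma}

\begin{proof}
If $L$ is semistable, then (a) and (b) follow from Lemma \ref{Lemma_Semi}, and (c) is vacuous. Otherwise, let $L_2$ be the projection of $L$ orthogonally to $L_1$. It is an $R$-lattice of rank one with $\sd(L_2)=H'$. Summing over the cosets of $L_1$ and using \eqref{eq:Poisson}, we get $\rho_s(L)\le\rho_s(L_1)\rho_s(L_2)$. By Lemma \ref{Lemma_One}, we may apply Lemma \ref{Lemma_Semi} to both factors, and the three bounds follow.
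\end{proof}

\section{Height estimates}\label{Sec:Height}

In this section we count the elements of $K$ of bounded height. We then bound the number of lattices $L_{\fd,h}$ which have a dense submodule.

\subsection{A height function on $K^\times$}

For $\alpha\in K^\times$, let
\[
P_\alpha:=K\cdot(1,\alpha)\cap R^2\quad\text{and}\quad\height(\alpha):=\sd(P_\alpha)/\sqrt2.
\]
Write $\alpha R=\fc\fb^{-1}$ with coprime integral ideals $\fb$ and $\fc$, and put $l_\tau:=\ln|\tau\alpha|$. Then $P_\alpha=\fb\cdot(1,\alpha)$, so that $\det P_\alpha=N\fb\prod_\tau(1+|\tau\alpha|^2)^{1/2}$. Since $\prod_\tau|\tau\alpha|=N\fc/N\fb$, we obtain
\begin{equation}\label{eq:ht}
\height(\alpha)^{2n}=N\fb\cdot N\fc\cdot\prod_\tau\cosh l_\tau.
\end{equation}
In particular, $\height(\alpha)=\height(\alpha^{-1})\ge1$.

\subsection{Main results}

\begin{theorem}\label{Thm_Height}
Uniformly for $x\ge1$,
\[
\big|\{\alpha\in K^\times \,:\, \height(\alpha)\le x\}\big|\le e^{o(n)}\,x^{5n/2}.
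\]
\end{theorem}

For $\fd\mid q$, let $U_\fd$ be the set of $h\in(R/\fd)^\times$ for which $L_{\fd,h}$ is not semistable, and put
\[
x_{\fd,h}:=H(L_{\fd,h})/\sqrt2.
\]

\begin{corollary}\label{Cor_Height}
We have $x_{\fd,h}\ge1$ for all $h\in U_\fd$. If $m\ge3$, then uniformly for $\fd\mid q$ and $X\ge1$,
\[
\sum_{h\in U_\fd,\ x_{\fd,h}\ge X}x_{\fd,h}^{-mn}\le e^{o(n)}\,X^{-mn/6}.
\]
\end{corollary}

\subsection{Proof of Theorem \ref{Thm_Height}}

\subsubsection*{\textbf{Case I:} $x\ge4t^2$}
Let $s:=\sqrt2\,tx$. If $\height(\alpha)\le x$, then $\rho_s(P_\alpha)\ge t^n$ by \eqref{eq:Poisson}. Distinct modules $P_\alpha$ meet only at the origin, and $\rho_s(R^2)\le4s^{2n}$ by Lemma \ref{Lemma_Semi}(c). Hence the number of such $\alpha$ is at most
\[
\frac{4s^{2n}}{t^n-1}\le8(2tx^2)^n\le8x^{5n/2}.
\]

\subsubsection*{\textbf{Case II:} $1\le x<4t^2$}
At the cost of a factor $2$, we may replace $\alpha$ by $\alpha^{-1}$ and assume that $N\fb\le N\fc$. Then \eqref{eq:ht} and the inequality $\cosh l\ge e^{|l|}/2$ give
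\begin{equation}\label{eq:region}
N\fb\le x^n\quad\text{and}\quad\sum_\tau|l_\tau|\le n\ln(2x^2).
\end{equation}
By Lemma \ref{Lemma_Field}(b), there are at most $e^{o(n)}x^{2n}$ choices for $\fb$. It therefore suffices to show that, for each $\fb$, only $e^{o(n)}$ elements $\alpha\in\fb^{-1}$ satisfy \eqref{eq:region}.

We cover the hyperbolic region \eqref{eq:region} by diagonal translates of one box, as is customary in multiplicative Diophantine approximation (see, for instance, \cite[Section 3]{BFG}). Put
\[
j_\tau:=\big\lfloor10|l_\tau|/\ln n\big\rfloor,
\]
so that $j_{\bar\tau}=j_\tau$. By \eqref{eq:region}, these non-negative integers have sum at most $10n\ln(2x^2)/\ln n$. This is bounded by an integer $J\ll n\ln\ln n/\ln n$. Hence the number of possible vectors $j=(j_\tau)$ is at most $\binom{n+J}{n}=e^{o(n)}$.

Fix $j$, and let $a(j)$ be the map of $K\otimes\bR$ which multiplies the $\tau$-coordinate by $n^{-j_\tau/10}$. Every coordinate of $a(j)\alpha$ has absolute value at most $n^{1/10}$, so that
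\[
a(j)\alpha\in a(j)\fb^{-1}\cap B_r\quad\text{with } r:=\kappa n^{1/10}.
\]
Moreover, $a(j)\fb^{-1}$ is an $R$-lattice of rank one, and by \eqref{eq:region},
\[
\sd\big(a(j)\fb^{-1}\big)\ge x^{-1}(2x^2)^{-1}\gg t^{-6}.
\]
By Lemmas \ref{Lemma_One} and \ref{Lemma_Semi}(d), it has at most $2\exp\big(O(\kappa^2n^{1/5}t^{14})\big)$ points in $B_r$. This is $e^{o(n)}$ by Lemma \ref{Lemma_Field}(a), which finishes the proof. \qed

\subsection{Proof of Corollary \ref{Cor_Height}}

Let $h\in U_\fd$ and $L:=L_{\fd,h}$. Then $P:=KL_1\cap R^2$ is a direct summand of $R^2$ of rank one, and $L_1=P\cap L\supset\fd P$. Hence $L_1=\fa P$ for some $\fa\mid\fd$, and $H(L)=|\fa|\,\sd(P)$.

Let $\fp\mid\fd\fa^{-1}$. Since $\fd$ is squarefree, $\fp\nmid\fa$. So $L_1$ and $P$ have the same image in $\bF_\fp^2$, and this image is a line. As $L_1\subset L$, it is the line spanned by $(1,h)$. Thus the pair $(P,\fa)$ determines $h$ modulo $\fd\fa^{-1}$, and it arises from at most $N\fa$ values of $h$.

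Suppose that $P$ is a coordinate axis. Since $h$ is a unit, the previous paragraph forces $\fa=\fd$. Then $H(L)=|\fd|\ge|\fd|^{1/2}=\sd(L)$, which contradicts $h\in U_\fd$. Therefore $P=P_\alpha$ for some $\alpha\in K^\times$, and
\[
x_{\fd,h}=|\fa|\cdot\height(\alpha)\ge1.
\]
Theorem \ref{Thm_Height} and Lemma \ref{Lemma_Div} now give, for all $u\ge1$,
\[
\big|\{h\in U_\fd \,:\, x_{\fd,h}^n\le u\}\big|\le e^{o(n)}\sum_{\fa\mid\fd}N\fa\cdot(u/N\fa)^{5/2}\le e^{o(n)}u^{5/2}.
\]
We split the sum in the corollary into the ranges $2^iX^n\le x_{\fd,h}^n<2^{i+1}X^n$ with $i\ge0$. Since $m>5/2$, the sum is at most $e^{o(n)}X^{(5/2-m)n}$. It remains to note that $m-5/2\ge m/6$ for $m\ge3$. \qed

\section{Correlations between short vectors}\label{Sec:Cor}

In this section $m\ge3$. We construct a weight on $R$ and bound its correlations with its multiplicative translates modulo $\fd$. Put
\[
\beta:=(1+\eps)q^{k/m},\qquad\sigma:=\beta/\sqrt e,\qquad\theta:=n^{-1/4},\qquad Y:=\exp(n^{2/3}),
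\]
and define
\[
S:=\Big\{y\in R \,:\, \Big|\frac{2\pi\|y\|^2}{n\sigma^2}-1\Big|\le\theta,\quad N(yR+qR)\le Y\Big\},
\]
\[
f(y):=\sigma^{-n}e^{-\pi\|y\|^2/\sigma^2}\chi_S(y),\qquad
T_\fd(h):=\sum_{(y,y')\in L_{\fd,h}}f(y)f(y').
\]
Our main result in this section is the following estimate.

\begin{lemma}\label{Lemma_Cor}
There are numbers $E_\fd\ge0$ such that, for every $\fd\mid q$,
\[
\sum_{h\in(R/\fd)^\times}T_\fd(h)^m\le\big(1+O(n^{-2})\big)\frac{|(R/\fd)^\times|}{(N\fd)^m}+E_\fd,
\]
and
\[
\sum_{\fd\mid q}(N\fd)^kE_\fd\ll e^{-cn}.
\]
\end{lemma}

We first check that the truncation to $S$ removes little mass. By Lemma \ref{Lemma_Semi}(c), every integral ideal $\fa$ satisfies
\begin{equation}\label{eq:ideal}
\sigma^{-n}\rho_\sigma(\fa)\le2/N\fa+2(t/\sigma)^n.
\end{equation}

\begin{lemma}\label{Lemma_Weight}
We have $1-O(e^{-\sqrt n/5})\le\sum_yf(y)\le2$.
\end{lemma}

\begin{proof}
By \eqref{eq:Poisson} and Lemma \ref{Lemma_Semi}(c), we have $s^n\le\rho_s(R)\le2s^n$ for $s\ge t$. So it remains to bound $\sigma^{-n}\rho_\sigma(R\setminus S)$.

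Put $\sigma_\pm^2:=(1\pm\theta)\sigma^2$. If $y$ is too long to lie in $S$ (sign $+$), or too short (sign $-$), then
\[
e^{-\pi\|y\|^2/\sigma^2}\le e^{\mp n\theta/2}\,e^{-\pi\|y\|^2/\sigma_\pm^2}.
\]
Hence each of these two sets contributes at most $2e^{\mp n\theta/2}(1\pm\theta)^{n/2}\le2e^{-n\theta^2/5}$. By \eqref{eq:ideal} and Lemma \ref{Lemma_Div}, the elements with $N(yR+qR)>Y$ contribute at most $2e^{\sqrt n}Y^{-1/2}+2(2t/\sigma)^n$. All these terms are $O(e^{-\sqrt n/5})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lemma_Cor}]
For a pair $(\fd,h)$, write $L=L_{\fd,h}$, $H=H(L)$, $H'=H'(L)$ and $x=x_{\fd,h}$. Then
\[
\det L=N\fd,\qquad HH'=|\fd|,\qquad T_\fd(h)\le\sigma^{-2n}\rho_\sigma(L).
\]
If $H'\le\sigma/t^2$, then Lemma \ref{Lemma_Two}(b) gives $T_\fd(h)\le(1+O(n^{-2}))/N\fd$. These pairs give the main term. We define $E_\fd$ as the sum of $T_\fd(h)^m$ over those $h$ for which
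\begin{equation}\label{eq:irr}
H'>\sigma/t^2.
\end{equation}
We divide the pairs satisfying \eqref{eq:irr} into four classes, and denote their contributions to $\sum_\fd(N\fd)^kE_\fd$ by $\cE^{(1)},\ldots,\cE^{(4)}$. Lemma \ref{Lemma_Div} gives
\begin{equation}\label{eq:sumk}
\sum_{\fd\mid q}(N\fd)^k\le e\,q^{kn}\le e\,(\sqrt e\,\sigma)^{mn}.
\end{equation}

\medskip
\noindent\textbf{Class 1:} $H\ge\sigma/t^2$. Here $T_\fd(h)\le4(t^4/\sigma^2)^n$ by Lemma \ref{Lemma_Two}(a). For $y,y'\in S$, the congruence $y'\equiv hy\pmod\fd$ has at most $N(yR+\fd)\le Y$ solutions $h$. Hence $\sum_hT_\fd(h)\le4Y$ by Lemma \ref{Lemma_Weight}. Using \eqref{eq:sumk}, we get
\[
\cE^{(1)}\ll Y(\sqrt e\,\sigma)^{mn}(t^4/\sigma^2)^{(m-1)n}\le Y\big(e^{m/2}t^{4m}\sigma^{2-m}\big)^n\ll e^{-n},
\]
because $m\ge3$ and $\sigma\gg q^{1/m}$.

\medskip
In the other three classes $H<\sigma/t^2<H'$. Thus $h\in U_\fd$, and Lemma \ref{Lemma_Two}(a) gives
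\begin{equation}\label{eq:crude}
T_\fd(h)\le4\Big(\frac{t^2}{\sigma H}\Big)^n\le4\Big(\frac{t^2}{\sigma x}\Big)^n.
\end{equation}

\medskip
\noindent\textbf{Class 2:} $x\ge t^{18}$. By \eqref{eq:sumk}, \eqref{eq:crude} and Corollary \ref{Cor_Height} with $X=t^{18}$,
\[
\cE^{(2)}\le e^{o(n)}(\sqrt e\,t^2)^{mn}\,t^{-3mn}\ll e^{-n}.
\]

\medskip
\noindent\textbf{Class 3:} $x<t^{18}$ and $\fd$ is small. The sum of $(N\fd)^k$ over the small divisors is at most $2^nq^{kn}q^{-n/(2m)}$. By \eqref{eq:crude} and Corollary \ref{Cor_Height} with $X=1$,
\[
\cE^{(3)}\le e^{o(n)}\,2^n(\sqrt e\,t^2)^{mn}q^{-n/(2m)}\ll e^{-n}.
\]

\medskip
\noindent\textbf{Class 4:} $x<t^{18}$ and $\fd$ is large. This class contains the diagonal term $\fd=qR$, $h=1$, so no exponential factor may be lost. We have
\[
H<2t^{18},\qquad H'>\frac{q^{1-1/(2m)}}{2t^{18}},\qquad q^{1/m}\ll\sigma\ll q^{1-1/m}.
\]
Hence $tH\le\sqrt2\,\sigma\le H'/t$, and Lemma \ref{Lemma_Two}(c) gives $\rho_{\sqrt2\sigma}(L)\le4(\sigma/x)^n$. The lower bound on $\|y\|$ in the definition of $S$ implies that
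\[
f(y)\le\sigma^{-n}e^{-(1-\theta)n/4}\,e^{-\pi\|y\|^2/(2\sigma^2)}.
\]
Therefore
\[
T_\fd(h)\le\sigma^{-2n}e^{-(1-\theta)n/2}\rho_{\sqrt2\sigma}(L)\le4e^{\theta n/2}(\beta x)^{-n}.
\]
By the first inequality in \eqref{eq:sumk} and Corollary \ref{Cor_Height} with $X=1$,
\[
\cE^{(4)}\le e^{o(n)}q^{kn}\beta^{-mn}=e^{o(n)}(1+\eps)^{-mn}\ll e^{-cn}.
\]
Adding the four estimates proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{Thm_Var}}\label{Sec:Var}

We keep the notation of Section \ref{Sec:Cor}. Let $\cP$ be the set of vectors in $R^m$ with content $R$. By \eqref{eq:prob} and \eqref{eq:Q}, each $v\in\cP$ lies in $\Lambda$ with the same probability
\begin{equation}\label{eq:gamma}
\gamma:=\Big(\frac{Q^\ell-1}{Q^m-1}\Big)^g\ge(1-1/Q)^g\,q^{-kn}\ge e^{-1}q^{-kn}.
\end{equation}
We define
\[
F(v):=f(v_1)\cdots f(v_m),\qquad\Phi:=\gamma^{-1}F\chi_\cP,\qquad Z:=\sum_{v\in\Lambda}\Phi(v).
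\]
If $\Phi(v)\ne0$, then $v\ne0$ and
\[
\|v\|^2\le(1+\theta)\frac{mn\sigma^2}{2\pi}=(1+\theta)(1+\eps)^2\,\gh^2\le(1+2\eps)^2\,\gh^2.
\]
Thus $\Phi$ has the required support.

\subsection{The first moment}
A vector outside $\cP$ lies in $\fp R^m$ for some $\fp\mid q$. By Lemma \ref{Lemma_Weight}, \eqref{eq:ideal} and \eqref{eq:Q},
\begin{equation}\label{eq:first}
\bE Z=\sum_{v\in\cP}F(v)\ge1-O(e^{-\sqrt n/5})-g\big(2/Q+2(t/\sigma)^n\big)^m\ge1-O(n^{-2}).
\end{equation}

\subsection{The second moment}
For $v,w\in\cP$ and $\fd\mid q$, we write $v\sim_\fd w$ if $w\equiv hv\pmod\fd$ for some $h\in(R/\fd)^\times$. By the Chinese Remainder Theorem, this holds exactly when $v\sim_\fp w$ for all $\fp\mid\fd$.

Condition on the event that $V_\fp$ contains the reduction of $v$. Then $V_\fp$ contains the reduction of $w$ with probability $1$ if $v\sim_\fp w$, and otherwise with probability
\[
b:=\frac{Q^{\ell-1}-1}{Q^{m-1}-1}\le Q^{-k}.
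\]
Since the subspaces $V_\fp$ are independent,
\[
\bP(v,w\in\Lambda)=\gamma\prod_{\fp\mid q}\big(b+(1-b)\mathbf{1}_{v\sim_\fp w}\big)=\gamma\sum_{\fd\mid q}c_\fd\,\mathbf{1}_{v\sim_\fd w},
\]
where
\[
0\le c_\fd:=\prod_{\fp\mid\fd}(1-b)\prod_{\fp\mid q,\ \fp\nmid\fd}b\le(N\fd)^kq^{-kn}.
\]
We sum against $F(v)F(w)$ and then drop the condition $v,w\in\cP$. For fixed $h$ the sum factors over the $m$ coordinates, so that
\[
\bE Z^2\le\gamma^{-1}\sum_{\fd\mid q}c_\fd\sum_{h\in(R/\fd)^\times}T_\fd(h)^m.
\]
We now apply Lemma \ref{Lemma_Cor}. For the main term we have
\begin{align*}
\sum_{\fd\mid q}c_\fd\frac{|(R/\fd)^\times|}{(N\fd)^m}
&=\Big(b+(1-b)\frac{Q-1}{Q^m}\Big)^g\\
&\le\Big(\frac{b(Q^m-Q)+Q-1}{Q^m-1}\Big)^g=\gamma,
\end{align*}
because $b(Q^m-Q)=Q^\ell-Q$. For the error term, \eqref{eq:gamma} gives
\[
\gamma^{-1}\sum_{\fd\mid q}c_\fd E_\fd\le e\sum_{\fd\mid q}(N\fd)^kE_\fd\ll e^{-cn}.
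\]
Hence $\bE Z^2\le1+O(n^{-2})$. Together with \eqref{eq:first}, this shows that $\bE[(Z-1)^2]\ll n^{-2}$. \qed

\section{Proof of Theorem \ref{Thm_Smooth}}\label{Sec:Smooth}

From now on $m\ge2$. The following lemma handles the small divisors, both here and in Section \ref{Sec:GH}.

\begin{lemma}\label{Lemma_Small}
Let $1\le j<m$ and $\sigma>0$. For each $\fd\mid q$, let $I_\fd$ be an $R$-lattice of rank one with $\sd(I_\fd)=|\fd|$. Then
\[
\sum_{\fd\text{ small}}\big(|\fd|/q\big)^{jn}\rho_\sigma(I_\fd)^m\ll(\sigma^m/q^j)^n+q^{-n/(3m)}.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{Lemma_One} and \ref{Lemma_Semi}(c), we have $\rho_\sigma(I_\fd)^m\ll(\sigma/|\fd|)^{mn}+t^{mn}$. The first term contributes at most $(\sigma^m/q^j)^n\sum_\fd(N\fd)^{j-m}$, and this sum over $\fd$ is at most $e$ by Lemma \ref{Lemma_Div}. The second term contributes at most $2^nt^{mn}q^{-n/(2m)}\le q^{-n/(3m)}$.
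\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Smooth}]
Put $\sigma:=q/s$, so that $\rho_{1/s}(\Lambda^*)=\rho_\sigma(q\Lambda^*)$ and $q\Lambda^*\subset(R^*)^m$. A vector $u\in(R^*)^m$ defines a character $v\mapsto e^{2\pi i\langle u,v\rangle/q}$ of $R^m/qR^m=\bigoplus_\fp\bF_\fp^m$. We have $u\in q\Lambda^*$ exactly when this character is trivial on every $V_\fp$.

Let $\fd$ be the product of the primes $\fp$ for which the character is trivial on the whole of $\bF_\fp^m$. Then it is trivial on $q\fd^{-1}R^m$. So $u\in(I_\fd)^m$, where $I_\fd:=(\fd^{-1})^*$ is an $R$-lattice of rank one with $\sd(I_\fd)=|\fd|$. For each other $\fp$, the restriction of the character to $\bF_\fp^m$ is a non-zero $\bF_\fp$-linear form composed with a non-trivial character of $\bF_\fp$. It is trivial on $V_\fp$ exactly when the form vanishes there, and this has probability $(Q^k-1)/(Q^m-1)\le Q^{-\ell}$. Therefore
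\begin{equation}\label{eq:dual}
\bE\big[\rho_{1/s}(\Lambda^*)-1\big]\le\sum_{\fd\mid q}\big(|\fd|/q\big)^{\ell n}\big(\rho_\sigma(I_\fd)^m-1\big).
\end{equation}
Since $\sigma^m/q^\ell=q^k/s^m\le(1+\eps)^{-m}$, the small divisors contribute $O(e^{-cn})$ by Lemma \ref{Lemma_Small}.

Let $\fd$ be large. Since $\sigma\le q^{1-1/m}$, we have $\sqrt2\,\sigma\le|\fd|/t$. Using $\lambda_1(I_\fd)\ge|\fd|$ and Lemma \ref{Lemma_Semi}(a), we get
\[
\rho_\sigma(I_\fd)-1\le e^{-\pi|\fd|^2/(2\sigma^2)}\big(\rho_{\sqrt2\sigma}(I_\fd)-1\big)\le e^{-\pi|\fd|^2/(2\sigma^2)}.
\]
Thus $\rho_\sigma(I_\fd)^m-1$ is $O(1)$ for every large $\fd$, and it is $O(e^{-\pi s^2/8})$ when $|\fd|>q/2$. We apply Lemma \ref{Lemma_Div} to the complementary divisors $q\fd^{-1}$. It shows that the large divisors contribute to \eqref{eq:dual} at most
\[
O\big(e^{\sqrt n}\,2^{-n/2}+e^{-\pi s^2/8}\big).
\]
This proves the first assertion.

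For the second, let $\Lambda$ be the lattice \eqref{eq:sis} and put $\xi:=\rho_{1/s}(\Lambda^*)-1$. The map $(x,y)\mapsto x-Ay$ identifies $R^m/\Lambda$ with $(R/qR)^k$. By Poisson summation, the Fourier coefficients of the law of $x-Ay$ are
\[
\rho_{1/s}\big(u+(R^*)^m\big)\big/\rho_{1/s}\big((R^*)^m\big),\qquad u\in\Lambda^*/(R^*)^m.
\]
The non-trivial ones are positive and have sum at most $\xi$. Hence this law is within total variation distance $\xi$ of uniform, and it remains to average over $A$.
\end{proof}

\section{Proof of Theorem \ref{Thm_GH}}\label{Sec:GH}

\subsection{The lower bound}
Put $r:=(1-\eps)\lambda$. By Lemma \ref{Lemma_Field}(a), a non-zero vector with content $\fd$ has length at least $\kappa|\fd|$. If such a vector lies in $B_r$, then $|\fd|\le(1-\eps)q$. Hence, by \eqref{eq:prob},
\begin{equation}\label{eq:union}
\bP\big(\lambda_1(\Lambda)\le r\big)\le\sum_{\fd\mid q,\ |\fd|\le(1-\eps)q}\big(|\fd|/q\big)^{kn}\,\big|\fd R^m\cap B_r\big|.
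\end{equation}

Let $\sigma:=(1-\eps)q^{k/m}/\sqrt e$. Then $\pi r^2/\sigma^2\le mn/2$, so that
\[
\big|\fd R^m\cap B_r\big|\le e^{mn/2}\rho_\sigma(\fd)^m.
\]
By Lemma \ref{Lemma_Small}, the small divisors contribute to \eqref{eq:union} at most
\[
O\big((1-\eps)^{mn}+e^{mn/2}q^{-n/(3m)}\big)=O(e^{-cn}).
\]

If $\fd$ is large, then $r^2/|\fd|^2\ll nq^{-1/m}$, and Lemma \ref{Lemma_Semi}(d) gives
\[
\big|\fd R^m\cap B_r\big|\le|\fd\cap B_r|^m\le2^m\exp\big(O(nt^2q^{-1/m})\big)=e^{o(n)}.
\]
The divisors in \eqref{eq:union} satisfy $N(q\fd^{-1})\ge(1-\eps)^{-n}$. By Lemma \ref{Lemma_Div}, the large ones therefore contribute at most $e^{o(n)}(1-\eps)^{n/2}$. This proves (i).

\subsection{The upper bound}
We always have $\lambda_1(\Lambda)\le\kappa q$. Apply Theorem \ref{Thm_Var} with $\eps/2$ in place of $\eps$. If $\lambda_1(\Lambda)>(1+\eps)\,\gh$, then $\sum_{v\in\Lambda}\Phi(v)=0$. By Chebyshev's inequality this has probability $O(n^{-2})$, which proves (ii). \qed

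\appendix

\section{Auxiliary estimates}\label{Sec:App}

We collect here the elementary bounds used above.

\begin{lemma}\label{Lemma_Div}
The ideal $qR$ has at most $2^n$ divisors. For all $X\ge1$,
\[
\sum_{\fd\mid q}\frac1{N\fd}\le e,\qquad
\sum_{\fd\mid q,\ N\fd\ge X}\frac1{N\fd}\le e^{\sqrt n}X^{-1/2},\qquad
\sum_{\fd\mid q}(N\fd)^k\le e\,q^{kn}.
\]
\end{lemma}

\begin{proof}
There are $2^g$ divisors. By \eqref{eq:Q}, for $u>0$ we have
\[
\sum_{\fd\mid q}(N\fd)^{-u}=(1+Q^{-u})^g\le\exp(n^{1-u}).
\]
The choices $u=1$ and $u=1/2$ give the first two bounds. The third follows from the first on replacing $\fd$ by $q\fd^{-1}$.
\end{proof}

\begin{lemma}\label{Lemma_Field}
\leavevmode
\begin{itemize}
\item[(a)] We have $\kappa^2\ll\ln n$. Every non-zero element $y$ of an ideal $\fa$ satisfies $\|y\|\ge\kappa|\fa|$.
\item[(b)] The number of integral ideals of norm at most $X$ is at most $n^{O(1)}X^2$.
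\end{itemize}
\end{lemma}

\begin{proof}
We use that $n\le M\le2n^2$.

(a) The formula for the discriminant reads $\Delta^{1/n}=M\prod_{p\mid M}p^{-1/(p-1)}$. Hence
\[
\ln\kappa^2=\ln\big(n\Delta^{-1/n}\big)\le\sum_{p\mid M}\frac{\ln p}{p-1}\le\ln\ln M+O(1).
\]
In the last step we use Mertens' estimate for the primes $p\le\ln M$, and the bound $\sum_{p\mid M}\ln p\le\ln M$ for the others. By the inequality between the arithmetic and geometric means, $\|y\|^2\ge\kappa^2|N_{K/\bQ}(y)|^{2/n}\ge\kappa^2|\fa|^2$.

(b) The number in question is at most $X^2\zeta_K(2)$, where $\zeta_K$ is the Dedekind zeta function, and $\ln\zeta_K(2)\le2\sum_\fp(N\fp)^{-2}$. A prime ideal not dividing $M$ has norm greater than $n$, and at most $n$ prime ideals have a given norm. So these primes contribute at most $n\sum_{u>n}u^{-2}\le1$ to the sum. If $M=p^aM'$ with $a\ge1$ and $p\nmid M'$, then there are at most $\varphi(M')$ primes above $p$, each of norm greater than $M'$. Together they contribute at most $1$. Hence $\ln\zeta_K(2)\le2+2\log_2M$, as required.
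\end{proof}

\end{document}
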